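\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{\Large\bf Baker-Akhiezer matrices and the partial indices\\
of Chebotarev-Khrapkov matrices of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\BPhi}{\boldsymbol{\Phi}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Bk}{\mathbf{k}}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\Br}{\mathbf{r}}
\newcommand{\Bc}{\mathbf{c}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\res}{res}

\begin{document}
\maketitle

\begin{abstract}
The vector Riemann-Hilbert problem with the coefficient $G(t)=\sum_j\alpha_j(t)Q^j(t)$ is solved for an arbitrary polynomial matrix $Q$ of order $n$ and degree $d$. The partial indices, the canonical matrix and the general solution are expressed through quadratures, theta functions and finite linear systems. No Jacobi inversion problem has to be solved, and branch points may lie on the contour. We also find which partial indices occur. If the characteristic polynomial of $Q$ is irreducible, consecutive partial indices differ by at most $d$, and all such sequences occur if and only if $Q$ is nonderogatory on the whole Riemann sphere. For $n=2$ this shows that the count of free constants and solvability conditions given by Antipov holds for all $G$ of total index $\kappa$ exactly when $|\kappa+2|\ge d-1$, and it gives every value that the two numbers can take otherwise.
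\end{abstract}

\section{Introduction}

Boundary value problems for cracked elastic bodies [\ref{khr}], [\ref{ant2}] and for the scattering of waves [\ref{dan}], [\ref{ant3}] often lead to the vector Riemann-Hilbert problem (RHP) $\BPhi^+(t)=G(t)\BPhi^-(t)+\Bg(t)$, $t\in L$, with a Chebotarev-Khrapkov coefficient [\ref{che}], [\ref{khr}], [\ref{dan}]
\begin{equation}
G(t)=\alpha_1(t)I+\alpha_2(t)Q(t),\qquad
Q=\begin{pmatrix}l_0&l_1\\ l_2&-l_0\end{pmatrix}.
\label{CK}
\end{equation}
The $l_j$ are polynomials, and we write $l_0^2+l_1l_2=h^2f$, where $f$ has simple zeros. Khrapkov [\ref{khr}] treated the case $\deg f\le2$. Moiseev [\ref{moi1}] transferred the general case, and its analogue for matrices of higher order, to a scalar problem on a Riemann surface. There the theory of Zverovich [\ref{zve}] applies and leads to a Jacobi inversion problem. This approach was developed in [\ref{ant3}] and [\ref{cam2}], and non-canonical factorizations in genus one were constructed in [\ref{cam1}]. Moiseev returned to the partial indices in the note [\ref{moi2}], which we have not been able to consult. A survey is given in [\ref{kis}].

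Antipov [\ref{ant1}] used the Baker-Akhiezer function to factorize (\ref{CK}). He assumed that $\deg f$ is even, that $hf$ has no zeros on $L$, and that the degrees of the $l_j$ obey certain bounds. His main theorem gives the general solution of the RHP. With $\kappa$ the sum of the indices of the two eigenvalues of $G$, it states that the problem is solvable with $\kappa+2$ free constants if $\kappa\ge-2$, and is uniquely solvable under $-\kappa-2$ conditions otherwise. The solution contains the zeros of the Baker-Akhiezer function, and the Jacobi inversion that locates them is regarded in [\ref{ant1}] as unavoidable. The count is the difference between a number of constants and a number of linear conditions. It therefore presumes that a certain system has full rank, and we shall see that this can fail.

Our purpose is to obtain the solution and the exact count for all matrices
\begin{equation}
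G(t)=\sum_{j=0}^{n-1}\alpha_j(t)Q^j(t),
\label{class}
\end{equation}
where $Q$ is a polynomial matrix of order $n\ge2$ and degree $d$. There are two results. Theorem 1 gives the partial indices $k_1\ge\ldots\ge k_n$, a canonical matrix and the general solution, with no assumption on $Q$ and no Jacobi inversion. Theorem 2 says which partial indices occur. When the characteristic polynomial of $Q$ is irreducible, they satisfy
\begin{equation}
0\le k_j-k_{j+1}\le d,\qquad j=1,\ldots,n-1.
\label{gap}
\end{equation}
If, in addition, $Q$ is nonderogatory on the whole sphere, every solution of (\ref{gap}) occurs, and it does so in every homotopy class with the appropriate total index. For the matrices (\ref{CK}) this last hypothesis can always be met by cancelling a scalar factor. Reducible characteristic polynomials without repeated factors are covered as well.

Several ingredients are borrowed. Factorization of $\exp Q$ by Baker-Akhiezer functions is due to Reyman and Semenov-Tian-Shansky [\ref{rey}]. Matrices of theta quotients with a controlled determinant appear in the work of Krichever [\ref{kri}] and Korotkin [\ref{kor}]. Rank formulas for the partial indices of meromorphic matrices were given by Adukov [\ref{adu}]. Theorem 2 uses the correspondence between polynomial matrices and line bundles on a spectral curve [\ref{bea}], [\ref{bnr}]. In that language the necessity of (\ref{gap}) is known [\ref{ray1}], [\ref{lar}]. Larson and Vemulapalli [\ref{lar}] proved its sufficiency for a {\it general} smooth spectral curve, and the recent paper [\ref{ray2}] states it in the same generality. In an RHP the curve is prescribed and may be singular. We prove sufficiency for {\it every} reduced spectral curve, by means of the Hecke modifications that Hausel and Hitchin [\ref{hau}] used to construct very stable Higgs bundles.

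The problem is stated in section 2. In section 3 we factorize $G$ by commuting matrices that have an essential singularity at infinity. Section 4 removes this singularity by a Baker-Akhiezer matrix whose determinant has no unknown zeros. The RHP is solved in section 5, and the range of the partial indices is found in section 6.

\section{Vector RHP with a Chebotarev-Khrapkov matrix of order $n$}

Let $L$ be the unit circle, oriented counterclockwise, with interior $D^+$ and exterior $D^-$. Denote by $\CK(Q)$ the group of nonsingular H\"older matrices $G(t)$ on $L$ that have the form (\ref{class}) at all but finitely many points. Nothing is required of the coefficients $\alpha_j$ themselves. The problem is as follows.

{\it Given $G\in\CK(Q)$ and a H\"older vector $\Bg$, find vectors $\BPhi^\pm(z)$, analytic in $D^\pm$, bounded at infinity and H\"older continuous up to $L$, such that
\begin{equation}
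\BPhi^+(t)=G(t)\BPhi^-(t)+\Bg(t),\qquad t\in L.
\label{rhp}
\end{equation}}

The problem on the real axis considered in [\ref{ant1}], with the H\"older condition at infinity understood in the variable $1/t$, is brought to this form by the map $\zeta=(z-i)/(z+i)$. The matrix $Q$ is then replaced by $(1-\zeta)^dQ(z(\zeta))$. This matrix again has degree $d$ if the entries of $Q$ have no common zero.

We recall the classical theory [\ref{vek}]. Every nonsingular H\"older matrix $G$ has a {\it canonical matrix} $X(z)$. It is analytic and nonsingular in $\C\setminus L$, it has nonsingular H\"older boundary values with $X^+=GX^-$, and
\[
X(z)z^{\Bk},\qquad z^{\Bk}=\diag\{z^{k_1},\ldots,z^{k_n}\},
\]
is analytic and nonsingular at infinity. The integers $k_1\ge\ldots\ge k_n$ are uniquely determined and are called the partial indices. Their sum is the total index $\kappa=\ind\det G$. Problem (\ref{rhp}) is solvable if and only if
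\begin{equation}
\int_L t^l\left([X^+(t)]^{-1}\Bg(t)\right)_j dt=0,\qquad 0\le l\le-k_j-2,\quad j=1,\ldots,n,
\label{solv}
\end{equation}
and its general solution is then
\begin{equation}
\BPhi(z)=X(z)\left[\frac1{2\pi i}\int_L\frac{[X^+(t)]^{-1}\Bg(t)\,dt}{t-z}+\Bp(z)\right].
\label{gen}
\end{equation}
Here $p_j$ is an arbitrary polynomial of degree at most $k_j$, and a polynomial of negative degree is zero. The numbers of free constants and of independent solvability conditions are thus
\begin{equation}
\ell=\sum_{j=1}^n\max\{0,k_j+1\},\qquad \ell'=\sum_{j=1}^n\max\{0,-k_j-1\},\qquad \ell-\ell'=\kappa+n.
\label{ell}
\end{equation}
The theory guarantees that $X$ exists but does not construct it. This is what we do next.

\section{Commutative factors with an essential singularity at infinity}

Consider the polynomial matrices that belong to the algebra $\C(z)[Q]$. They form a $\C[z]$-module, and we let $Q_1,\ldots,Q_N$ be a basis of it. The quotient of the module of all polynomial matrices by this one is torsion free, so our module is a direct summand. Hence $Q_1(z),\ldots,Q_N(z)$ are linearly independent at {\it every} point $z\in\C$. Their span $\CA_z$ is a commutative algebra that contains $I$ and $Q(z)$. The coordinates of its elements are given by linear functionals with coefficients polynomial in $z$. By continuity, $G(t)\in\CA_t$ for all $t\in L$.

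Given $t'\in L$, choose a branch of the logarithm analytic near the spectrum of $G(t')$. For $t$ near $t'$ it defines a H\"older matrix $\log G(t)$. This matrix is a polynomial in $G(t)$ and so lies in $\CA_t$. By compactness there are a finite set $S_0\subset L$ and a matrix
\begin{equation}
\Lambda(t)=\sum_{j=1}^N\gamma_j(t)Q_j(t),\qquad e^{\Lambda(t)}=G(t),
\label{log}
\end{equation}
such that the $\gamma_j$ are H\"older on each of the closed arcs into which $S_0$ divides $L$. Any such choice will serve. Put
\begin{equation}
\beta_j(z)=\frac1{2\pi i}\int_L\frac{\gamma_j(t)\,dt}{t-z},\qquad
\Theta(z)=\sum_{j=1}^N\beta_j(z)Q_j(z),\qquad X_0(z)=e^{\Theta(z)}.
\label{X0}
\end{equation}
On $L\setminus S_0$ the matrices $\Theta^\pm(t)$ belong to $\CA_t$ and differ by $\Lambda(t)$. Therefore $X_0^+=GX_0^-$ there.

We now examine a point $s\in S_0$. Write $\Lambda(s-0)-\Lambda(s+0)=2\pi iJ$. Since $J\in\CA_s$ and $e^{2\pi iJ}=I$, the matrix $J$ is diagonalizable with integer eigenvalues. Extend $J$ to a matrix $\sum c_jQ_j(z)$ with constant $c_j$. For $z$ near $s$, let $Y_m(z)\in\CA_z$ be the Riesz projector of this matrix for the eigenvalues close to the integer $m$. The matrix $J(z)=\sum_m mY_m(z)$ is analytic near $s$, and $J(s)=J$.

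Subtract $2\pi iJ(t)$ from $\Lambda(t)$ on a short arc ending at $s$. The result is H\"older in a neighborhood of $s$. The part subtracted has analytic coordinates, so it contributes $J(z)\log(z-s)$ to $\Theta(z)$, up to a matrix in $\CA_z$ analytic at $s$. Consequently, near $s$,
\begin{equation}
X_0(z)=U_s(z)Z_s(z),\qquad Z_s(z)=\sum_m(z-s)^mY_m(z),
\label{local}
\end{equation}
where $U_s$ and $U_s^{-1}$ are analytic off $L$ and H\"older up to $L$ from either side. At all other finite points $s$, formula (\ref{local}) holds with $Z_s=I$.

It remains to deal with infinity, where $\Theta$ in general has a pole and $X_0$ an essential singularity.

\section{Baker-Akhiezer matrix}

Decompose the characteristic polynomial of $Q$ into irreducible factors monic in $y$,
\[
C(z,y)=\det(yI-Q(z))=\prod_\alpha C_\alpha^{m_\alpha}(z,y),\qquad \deg_yC_\alpha=n_\alpha.
\]
Let $\CR_\alpha$ be the compact Riemann surface of the equation $C_\alpha(z,y)=0$. Its points are called finite or infinite according to the value of $z$. Writing $Q_j=\sum_lc_{jl}(z)Q^l$ with rational $c_{jl}$, we set
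\begin{equation}
\beta(P)=\sum_{j=1}^N\beta_j(z)\sum_lc_{jl}(z)y^l,\qquad P=(z,y)\in\CR_\alpha.
\label{beta}
\end{equation}
This is an eigenvalue of $\Theta(z)$. It is meromorphic at the infinite points, and its principal parts there depend on finitely many moments $\int_L\gamma_j(t)t^ldt$.

\subsection{Baker-Akhiezer functions with poles over one point}

Fix $\alpha$ and let $\rho$ be the genus of $\CR_\alpha$. Choose canonical cross-sections $\mathbf a_j,\mathbf b_j$. Let $u(P)\in\C^\rho$ be the vector of normalized integrals of the first kind, and let $B$ be the matrix of their $\mathbf b$-periods. The theta function
\[
\theta(x)=\sum_{\nu\in\Z^\rho}\exp(\pi i\,\nu\cdot B\nu+2\pi i\,\nu\cdot x)
\]
has period $1$ in each $x_j$. It is multiplied by $\exp(-\pi iB_{jj}-2\pi ix_j)$ when the $j$-th column of $B$ is added to $x$.

We use Riemann's theorem in the following form [\ref{far}, Ch. VI]. If $\theta(u(P)-\sigma)$ does not vanish identically, then its zeros form a nonspecial divisor $D$ of degree $\rho$, and $u(D)+K\equiv\sigma$ modulo the periods. Here $K$ is the vector of Riemann constants, and nonspecial means that the only meromorphic functions with poles bounded by $D$ are the constants. For $\rho=0$ all theta functions below are to be replaced by $1$.

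Let $\Omega(P)$ be an abelian integral of the second kind with zero $\mathbf a$-periods, regular at the finite points, and such that $\Omega+\beta$ is regular at the infinite points. Denote the vector of its $\mathbf b$-periods by $2\pi iV$. Choose distinct finite points $P_*,P_1,\ldots,P_\rho$ so that the vector $\sigma=u(P_1)+\ldots+u(P_\rho)+K$ satisfies
\begin{equation}
\theta(u(P_*)-\sigma)\ne0,\qquad \theta(u(P_*)-\sigma+V)\ne0.
\label{choice}
\end{equation}
The values of $\sigma$ cover an open set, so almost every choice is suitable. Thus (\ref{choice}) places no restriction on $G$. By Riemann's theorem the zeros of $\theta(u(P)-\sigma)$ are $P_1,\ldots,P_\rho$. The Baker-Akhiezer function used in [\ref{ant1}] is
\[
\CF(P)=e^{\Omega(P)}\frac{\theta(u(P)-\sigma+V)}{\theta(u(P)-\sigma)},
\]
with all integrals taken along the same path. It is single-valued, because along $\mathbf b_j$ the two factors acquire the multipliers $e^{2\pi iV_j}$ and $e^{-2\pi iV_j}$.

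The zeros of $\CF$ are unknown, and we replace it by $n_\alpha$ other functions. Choose $a\in\C$ with distinct preimages $A_1,\ldots,A_{n_\alpha}$, none of which is among $P_*,P_1,\ldots,P_\rho$. Let $\Omega_j$ be the integral of the third kind with zero $\mathbf a$-periods whose differential has residue $1$ at $P_*$ and $-1$ at $A_j$. By the reciprocity law its $\mathbf b$-periods are $2\pi i[u(P_*)-u(A_j)]$, where $u$ is evaluated on the dissected surface. Hence the functions
\begin{equation}
\CF_j(P)=e^{\Omega(P)+\Omega_j(P)}\,
\frac{\theta(u(P)-\sigma+V+u(P_*)-u(A_j))}{\theta(u(P)-\sigma)},\qquad j=1,\ldots,n_\alpha,
\label{Fj}
\end{equation}
are single-valued too. They have the following properties.

(i) The product $e^\beta\CF_j$ is regular at the infinite points.

(ii) At the finite points $\CF_j$ is regular except for at most simple poles at $P_1,\ldots,P_\rho$ and $A_j$. It vanishes at $P_*$.

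(iii) The pole at $A_j$ is present, since the numerator in (\ref{Fj}) is nonzero at $A_j$ by (\ref{choice}).

\medskip
{\sl Lemma 1. Let $z_0\in\C\setminus\{a\}$ have distinct preimages $P^{(1)},\ldots,P^{(n_\alpha)}$, none of which is among $P_*,P_1,\ldots,P_\rho$. Then $\det(\CF_j(P^{(i)}))\ne0$.}

\medskip
{\it Proof.} Suppose that $\psi=\sum c_j\CF_j$ vanishes at all the points $P^{(i)}$, and put $\phi=(z-a)\psi/(z-z_0)$. The only possible finite poles of $\phi$ are simple ones at $P_1,\ldots,P_\rho$, and $e^\beta\phi$ is regular at the infinite points. So $\phi/\CF$ is meromorphic on $\CR_\alpha$, with poles bounded by the zero divisor of $\theta(u(P)-\sigma+V)$. By (\ref{choice}) this divisor is nonspecial, and $\phi/\CF$ is a constant. The constant is zero, because $\phi(P_*)=0$ and $\CF(P_*)\ne0$. Thus $\psi=0$, and (iii) gives $c_j=0$ for every $j$. $\Box$

\subsection{Meromorphic factors with prescribed singular points}

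We now write $\CF_{\alpha j}$ for the functions (\ref{Fj}) on $\CR_\alpha$. Over the field of meromorphic functions on $\CR_\alpha$, the kernel of $(Q-yI)^n$ has dimension $m_\alpha$. Let the columns of the $n\times m_\alpha$ matrix $T_\alpha(P)$ be a basis of this kernel. The {\it Baker-Akhiezer matrix} $\Xi(z)$ is the $n\times n$ matrix obtained by writing side by side the blocks
\begin{equation}
\Xi_{\alpha j}(z)=\sum_{P\in\CR_\alpha,\ z(P)=z}\CF_{\alpha j}(P)T_\alpha(P),\qquad j=1,\ldots,n_\alpha,
\label{Xi}
\end{equation}
for all $\alpha$. Since the sums are taken over all sheets, $\Xi$ is meromorphic in $\C$.

Let $S\subset\C$ be the finite set that consists of $S_0$, the zeros of the discriminant of $\prod C_\alpha$, and, for each $\alpha$, the projections of the following finite points: $P_*,P_1,\ldots,P_\rho$, the $A_j$, the poles of $T_\alpha$, and the points where the rank of $T_\alpha$ drops. Every point of $S$ is either determined by $Q$ or chosen by us.

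For $z\notin S$ the columns of the matrices $T_\alpha(P)$, $z(P)=z$, form a basis of $\C^n$, since they are bases of the root subspaces of $Q(z)$. The matrix $\Xi(z)$ is the matrix of this basis multiplied by a block diagonal matrix with blocks $(\CF_{\alpha j}(P^{(i)}))\otimes I_{m_\alpha}$. By Lemma 1, $\Xi$ is analytic and nonsingular in $\C\setminus S$. Put
\begin{equation}
X_1(z)=X_0(z)\Xi(z).
\label{X1}
\end{equation}
Then $X_1^+=GX_1^-$ on $L\setminus S$. For large $z$ we have $(\Theta(z)-\beta(P)I)^nT_\alpha(P)=0$, and hence
\[
X_0(z)\Xi_{\alpha j}(z)=\sum_{z(P)=z}e^{\beta(P)}\CF_{\alpha j}(P)
\sum_{l=0}^{n-1}\frac{(\Theta(z)-\beta(P)I)^l}{l!}\,T_\alpha(P).
\]
By property (i) the right-hand side grows at most like a power of $z$. Therefore $X_1$ and $X_1^{-1}$ are meromorphic at infinity.

For the matrix (\ref{CK}) with coprime $l_j$ and nonconstant $f$ the construction reads as follows. We take $Q_1=I$, $Q_2=Q$ and the surface $w^2=f(z)$. If $\lambda_{1,2}=\alpha_1\pm\alpha_2h\sqrt f$, then $\gamma_1=\frac12\log(\lambda_1\lambda_2)$ and $\gamma_2=\log(\lambda_1/\lambda_2)/(2h\sqrt f)$, with the branches dictated by (\ref{log}). The two columns of $X_1$ are
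\[
\sum_{w=\pm\sqrt{f(z)}}e^{\beta_1(z)+h(z)w\beta_2(z)}\CF_j(z,w)
\begin{pmatrix}l_1(z)\\ h(z)w-l_0(z)\end{pmatrix},\qquad j=1,2.
\]

\section{Solution of the vector RHP}

\subsection{Homogeneous problem and partial indices}

For $s\in S$ put $W_s=Z_s\Xi$. This matrix is meromorphic in a full neighborhood of $s$, even when $s\in L$, and $X_1=U_sW_s$ by (\ref{local}). Let $\nu_s$ and $\nu_\infty$ be nonnegative integers not smaller than the orders of the poles of $W_s^{-1}$ at $s$ and of $X_1^{-1}$ at infinity. Define
\[
\Delta(z)=\prod_{s\in S}(z-s)^{\nu_s},\qquad \delta=\nu_\infty+\deg\Delta.
\]

Denote by $\CH_m$ the space of solutions of the homogeneous problem (\ref{rhp}) in which boundedness at infinity is replaced by $\BPhi(z)=O(z^m)$. Let $\BPhi\in\CH_m$ and $\Br=X_1^{-1}\BPhi$. The vector $\Br$ has no jump on $L\setminus S$, so it is analytic in $\C\setminus S$. Near $s\in S$ the vector $W_s\Br=U_s^{-1}\BPhi$ is bounded, hence analytic. It follows that $\Br$ has a pole of order at most $\nu_s$ at $s$. At infinity $\Br=O(z^{m+\nu_\infty})$. By Liouville's theorem,
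\begin{equation}
\BPhi(z)=X_1(z)\Br(z),\qquad \Br(z)=\frac1{\Delta(z)}\sum_{j=0}^{m+\delta}\Bc_jz^j,\qquad \Bc_j\in\C^n.
\label{ansatz}
\end{equation}

Conversely, (\ref{ansatz}) belongs to $\CH_m$ as soon as $W_s\Br$ is analytic at each $s\in S$ and $X_1\Br=O(z^m)$. Indeed, $\BPhi=U_sW_s\Br$ is then H\"older up to $L$, and the boundary condition extends to $L\cap S$ by continuity. Let $X_1(z)/\Delta(z)=\sum_l\Upsilon_lz^l$ near infinity. The two requirements take the form
\begin{equation}
\begin{aligned}
&\sum_{j=0}^{m+\delta}\left[\res_{z=s}\frac{(z-s)^lz^jW_s(z)}{\Delta(z)}\right]\Bc_j=0,&& s\in S,\quad l\ge0,\\
&\sum_{j=0}^{m+\delta}\Upsilon_{l-j}\,\Bc_j=0,&& l>m.
\end{aligned}
\label{system}
\end{equation}
Only finitely many of these equations are nontrivial. If $M_m$ is their matrix, then
\begin{equation}
N_m:=\dim\CH_m=
\begin{cases}n(m+\delta+1)-\rank M_m,& m\ge-\delta,\\ 0,& m<-\delta.\end{cases}
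\label{Nm}
\end{equation}

On the other hand, for any canonical matrix $\tilde X$,
\begin{equation}
\CH_m=\{\tilde X\Bp:\ p_j\ \mbox{are polynomials},\ \deg p_j\le m+k_j\}.
\label{Hm}
\end{equation}
Therefore $N_m-N_{m-1}$ is the number of indices $k_j\ge-m$, and
\begin{equation}
\#\{j:\ k_j=-m\}=N_m-2N_{m-1}+N_{m-2}.
\label{indices}
\end{equation}
In particular $k_1\le\delta$, and so $k_n\ge\kappa-(n-1)\delta$. Only the values $-\delta\le m\le(n-1)\delta-\kappa$ have to be examined.

\subsection{Canonical matrix and general solution}

For each of these $m$, use (\ref{ansatz}) and (\ref{system}) to choose a basis of a complement of $\CH_{m-1}+z\CH_{m-1}$ in $\CH_m$. Let $X$ be the matrix whose columns are all the vectors chosen, in the order of increasing $m$.

By (\ref{Hm}), the subspace $\CH_{m-1}+z\CH_{m-1}$ is cut out of $\CH_m$ by the vanishing of the constants $p_j$ with $k_j=-m$. Hence $X$ has $n$ columns and $X=\tilde XU$, where $\deg U_{ij}\le k_i-k_j$. The matrix $U$ is block triangular, with constant nonsingular diagonal blocks. So $\det U$ is a nonzero constant and $z^{-\Bk}Uz^{\Bk}$ is bounded at infinity. This means that $X$ is canonical, and we have proved the first result.

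\medskip
{\sl Theorem 1. Let $Q$ be an arbitrary polynomial matrix of order $n$, and let $G\in\CK(Q)$. Define $X_1$ by (\ref{X0}), (\ref{Fj}), (\ref{Xi}) and (\ref{X1}). Then $G=X_1^+[X_1^-]^{-1}$, and $X_1$ is analytic and nonsingular off $L$ except at infinity and at the prescribed finite set $S$.

The partial indices of $G$ are given by (\ref{indices}) in terms of the ranks of the finite systems (\ref{system}). A canonical matrix is $X=X_1R$, where the columns of the rational matrix $R$ are the solutions $\Br$ of these systems selected above. Problem (\ref{rhp}) is solvable if and only if the $\ell'$ conditions (\ref{solv}) hold. Its general solution (\ref{gen}) has $\ell$ free constants, with $\ell$ and $\ell'$ given by (\ref{ell}). The zeros of the Baker-Akhiezer functions do not enter any of these formulas.}

\section{Range of the partial indices}

Let $Q$ have degree $d\ge1$ and leading coefficient $Q_\infty$. We call $Q$ {\it regular} if $Q_\infty$ and all the matrices $Q(z)$, $z\in\C$, are nonderogatory, that is, have a cyclic vector. A generic $Q$ is regular. The matrix $Q$ in (\ref{CK}) is regular exactly when $l_0,l_1,l_2$ have no common zero.

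Given integers $k_1\ge\ldots\ge k_n$, cut the sequence at every place where $k_j-k_{j+1}>d$. Let $n^{(1)},\ldots,n^{(r)}$ be the lengths of the resulting groups. We call $\Bk$ {\it admissible} if
\begin{equation}
C=C^{(1)}\cdots C^{(r)},\qquad \deg_yC^{(b)}=n^{(b)},
\label{adm}
\end{equation}
for some polynomials $C^{(b)}(z,y)$ monic in $y$. For irreducible $C$ this is the same as (\ref{gap}).

\subsection{Necessary conditions}

Let $X$ be a canonical matrix of $G\in\CK(Q)$, and put $A=X^{-1}QX$. Since $G$ commutes with $Q$, the matrix $A$ has no jump on $L$ and is entire. The matrix $z^{-d}z^{-\Bk}Az^{\Bk}$ tends at infinity to a limit $A_\infty$ similar to $Q_\infty$. Thus $A$ is a polynomial matrix, and
\begin{equation}
\deg A_{ij}\le d+k_i-k_j.
\label{deg}
\end{equation}
If $k_l-k_{l+1}>d$, then $A_{ij}=0$ for $j\le l<i$. So $A$ is block triangular with blocks of orders $n^{(b)}$, and $\Bk$ is admissible.

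Suppose now that $C$ is irreducible and that $k_j-k_{j+1}=d$ for all $j$. By (\ref{deg}), $A_{ij}=0$ for $i>j+1$, and the entries $A_{j+1,j}$ are constants. They are nonzero, for otherwise $C$ would be reducible. The matrix $A_\infty$ has the same entries below the diagonal. The first coordinate vector is then cyclic for $A_\infty$ and for every $A(z)$. Hence this sequence can occur only if $Q$ is regular.

\subsection{Line bundles on the spectral curve}

In sections 6.2 and 6.3 we assume that $C$ has no repeated factors. The spectral curve $\Gamma$ is defined by $C(z,y)=0$, and is completed over $z=\infty$ by means of the coordinates $1/z$ and $y/z^d$. It is compact and reduced, but it may be singular or reducible. Let $\pi$ be its projection to the $z$-sphere, and let $\CO(k)$ be the line bundle of degree $k$ on the sphere. A function on $\Gamma$ is, locally in $z$, a unique polynomial in $y$ of degree less than $n$. Therefore
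\begin{equation}
\pi_*\CO_\Gamma=\bigoplus_{j=0}^{n-1}\CO(-jd)\,y^j.
\label{push}
\end{equation}
A fiber of $\pi$ is called simple if it consists of $n$ distinct points. All but finitely many fibers are simple.

We shall use twice the fact that an extension $0\to E'\to E\to E''\to0$ of bundles on the sphere splits if no summand of $E'$ has smaller degree than a summand of $E''$. This holds because $H^1(\CO(k))=0$ for $k\ge0$.

\medskip
{\sl Lemma 2. For every admissible $\Bk$ there is a divisor $D$, supported in simple fibers, such that $\pi_*\CO_\Gamma(D)\cong\CO(k_1)\oplus\ldots\oplus\CO(k_n)$. Any finite set of fibers can be avoided.}

\medskip
{\it Proof.} First let (\ref{gap}) hold, so that the numbers $e_i=d-k_i+k_{i+1}$ are nonnegative. For $i=1,\ldots,n-1$ choose $e_i$ simple fibers over finite points, all of them different. In each fiber chosen for $i$, mark exactly $i$ points. Let $D_0$ be the sum of all marked points.

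The sections of $E=\pi_*\CO_\Gamma(-D_0)$ are the sections of (\ref{push}) that vanish at the marked points. Let $E_j\subset E$ consist of those of degree less than $j$ in $y$, so that $E_0=0$ and $E_n=E$. The coefficient of $y^{j-1}$ embeds $E_j/E_{j-1}$ in $\CO(-(j-1)d)$. This embedding is onto away from the chosen fibers.

Consider a chosen fiber $z=\zeta$ with marked points $y_1,\ldots,y_i$. If $j\le i$, a polynomial of degree less than $j$ with these $i$ zeros is zero. The image then lies in the multiples of $z-\zeta$, and the section $(z-\zeta)y^{j-1}$ shows that it contains them all. If $j>i$, the section $y^{j-1-i}(y-y_1)\cdots(y-y_i)$ shows that the embedding is onto near $\zeta$. Consequently
\[
E_j/E_{j-1}\cong\CO(k_j'),\qquad k_j'=-(j-1)d-\sum_{i\ge j}e_i,
\]
and $k_j'-k_{j+1}'=d-e_j=k_j-k_{j+1}\ge0$. The successive extensions split, so $E\cong\bigoplus\CO(k_j')$. Adding $k_n-k_n'$ times a simple fiber to $-D_0$ gives the divisor $D$.

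In the general case let $\Gamma_b\subset\Gamma$ be the curve $C^{(b)}=0$ from (\ref{adm}). The roots of $C^{(b)}$ are $O(z^d)$ at infinity, so (\ref{push}) and the argument above apply to $\Gamma_b$. Put $d_b=d\sum_{c>b}n^{(c)}$. Choose a divisor $D_b$ on $\Gamma_b$, lying in simple fibers of $\Gamma$, such that $\pi_*\CO_{\Gamma_b}(D_b)\otimes\CO(-d_b)$ is the sum of the $\CO(k_j)$ of the $b$-th group. Let $D=\sum D_b$.

Filter $\CO_\Gamma(D)$ by the subsheaves of sections divisible by $C^{(b+1)}\cdots C^{(r)}$, $b=0,\ldots,r$. The $b$-th quotient is $\CO_{\Gamma_b}(D_b)\otimes\pi^*\CO(-d_b)$. Since $\pi$ is finite, $\pi_*\CO_\Gamma(D)$ has a filtration whose quotients are the required groups of summands, in the order of decreasing degree. This filtration splits as well. $\Box$

\subsection{Matrices with prescribed partial indices}

Let $Q$ be regular. For $G\in\CK(Q)$, let $E_G$ be the sheaf on the sphere of local solutions of $\BPhi^+=G\BPhi^-$. The columns of $X$ form a frame of $E_G$ over $\C$, and those of $Xz^{\Bk}$ form a frame near infinity. Hence $E_G\cong\bigoplus\CO(k_j)$.

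The algebra (\ref{push}) acts on $E_G$, with $y$ acting as $Q$. In the frames just described, $y$ and $y/z^d$ act by the matrices $A(z)$ and $z^{-d}z^{-\Bk}Az^{\Bk}$. By regularity these have a cyclic vector at every point, and such a vector stays cyclic at nearby points. So $E_G$ is locally free of rank one over $\pi_*\CO_\Gamma$. As in [\ref{bnr}], it follows that
\[
E_G=\pi_*\CN_G\quad\mbox{for a line bundle $\CN_G$ on $\Gamma$}.
\]

Let $\Gamma^+$ and $\Gamma^-$ be the parts of $\Gamma$ over $|z|<2$ and $1/2<|z|\le\infty$. A nowhere vanishing analytic function $\eta=\sum_{j<n}\eta_j(z)y^j$ on $\Gamma^+\cap\Gamma^-$ defines two objects. One is the line bundle $[\eta]$ whose sections are the pairs $\phi^\pm$ with $\phi^+=\eta\phi^-$. The other is the matrix $H_\eta(t)=\eta(t,Q(t))\in\CK(Q)$. The map $(\phi^\pm,\BPhi^\pm)\mapsto\phi^\pm(z,Q)\BPhi^\pm$ gives an isomorphism
\begin{equation}
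[\eta]\otimes\CN_G\cong\CN_{H_\eta G}.
\label{tensor}
\end{equation}

The sets $\Gamma^\pm$ are finite branched covers of discs. They are therefore Stein curves, for which $H^1(\CO)=0$ [\ref{gra1}], and they retract onto graphs, so that $H^2(\Gamma^\pm,\Z)=0$. By the exponential sequence all line bundles on $\Gamma^\pm$ are trivial. Hence every line bundle on $\Gamma$ has the form $[\eta]$.

Given an admissible $\Bk$, take $D$ from Lemma 2 and write $\CO_\Gamma(D)\otimes\CN_I^{-1}=[\eta]$. By (\ref{tensor}) the matrix $H_\eta$ has the partial indices $\Bk$.

More is true when $C$ is irreducible. Take any $G\in\CK(Q)$ and any admissible $\Bk$ whose sum is the total index $\kappa$ of $G$. The bundles $\CO_\Gamma(D)$ and $\CN_G$ have the same Euler characteristic $\kappa+n$. By the Riemann-Roch theorem they have the same degree. Since $\Gamma$ is irreducible, the degree identifies $H^2(\Gamma,\Z)$ with $\Z$. The exponential sequence now gives $\CO_\Gamma(D)\otimes\CN_G^{-1}=[e^\mu]$ for some $\mu\in H^1(\Gamma,\CO_\Gamma)$.

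The monomial $z^{-l}y^j$ extends to $\Gamma^+$ if $l\le0$, and to $\Gamma^-$ if $l\ge jd$. So $\mu$ may be taken as a combination of the remaining monomials. By (\ref{tensor}), $\Bk$ is the vector of partial indices of one of the matrices
\begin{equation}
G_\mu(t)=G(t)\exp\sum_{j=1}^{n-1}\sum_{l=1}^{jd-1}\mu_{jl}\,t^{-l}Q^j(t).
\label{Gmu}
\end{equation}
The number of parameters $\mu_{jl}$ is the arithmetic genus of $\Gamma$,
\[
p=\tfrac12n(n-1)d-n+1.
\]

\subsection{Number of free constants and solvability conditions}

Let $Q$ be regular and $C$ irreducible. For general $n$, the count in [\ref{ant1}] corresponds to the equalities
\begin{equation}
\ell=\max\{0,\kappa+n\},\qquad \ell'=\max\{0,-\kappa-n\}.
\label{count}
\end{equation}
Put $x_j=k_j+1$ and $\chi=\sum x_j=\kappa+n$. By (\ref{ell}), these equalities fail exactly when $x_1\ge1$ and $x_n\le-1$. In that case (\ref{gap}) gives $x_j\le(n-j)d-1$, whence $\chi\le p-1$. In the same way $\chi\ge1-p$.

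Conversely, let $0\le\chi\le p-1$. Start with $x_j=(n-j)d-1$, whose sum is $p-1$. Repeatedly lower the last of the largest terms by one, until the sum equals $\chi$. Each step preserves (\ref{gap}) and the value $x_n=-1$. At the end $x_1\ge1$, because the sum is nonnegative. Negative $\chi$ are handled by the symmetry $x_j\mapsto-x_{n+1-j}$. By section 6.3 all these sequences occur.

Finally, the sequence with sum $\kappa$ and $k_1-k_n\le1$ satisfies both (\ref{gap}) and (\ref{count}). So the number $\ell=\dim H^0([e^\mu]\otimes\CN_G)$ takes its least possible value for some $\mu$. By Grauert's semicontinuity theorem [\ref{gra2}], the set of $\mu$ for which it is larger is analytic. This completes the proof of the second result.

\medskip
{\sl Theorem 2. Let $Q$ be a polynomial matrix of order $n\ge2$ and degree $d\ge1$, with characteristic polynomial $C$.

(a) The partial indices of every $G\in\CK(Q)$ are admissible.

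(b) If $Q$ is regular and $C$ has no repeated factors, then every admissible sequence is the sequence of partial indices of some $G\in\CK(Q)$.

(c) Let $C$ be irreducible. The partial indices in $\CK(Q)$ run through all solutions of (\ref{gap}) if and only if $Q$ is regular. In that case, for any $G\in\CK(Q)$ of total index $\kappa$, all solutions of (\ref{gap}) with sum $\kappa$ occur in the family (\ref{Gmu}).

(d) Let $C$ be irreducible and $Q$ regular. The count (\ref{count}) holds for all $G\in\CK(Q)$ of total index $\kappa$ if and only if $|\kappa+n|\ge p$. For every $G$, it holds for $G_\mu$ with $\mu$ outside a proper analytic subset of $\C^p$.}

\medskip
Repeated factors cannot be allowed in (b). If $n=2$ and $Q^2=0$, then $\det G=(\frac12\operatorname{tr}G)^2$ has even index, although the sequence $(1,0)$ is admissible.

We return to the matrices (\ref{CK}). A common factor of the $l_j$ may be absorbed in $\alpha_2$, after which $Q$ is regular. The polynomial $C=y^2-h^2f$ is irreducible when $f$ is nonconstant. If $\ell$ and $\ell'$ are both positive, then $k_1-k_2=\ell+\ell'=|\kappa+2|+2\min\{\ell,\ell'\}$. Theorem 2 therefore gives the following.

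\medskip
{\sl Corollary. Let $G$ have the form (\ref{CK}) on the circle or on the real axis. Suppose that $l_0,l_1,l_2$ have no common zero and that $f$ is nonconstant, and put $d=\max\deg l_j$. Then $0\le k_1-k_2\le d$, and
\[
\ell=\max\{0,\kappa+2\}+\varepsilon,\qquad \ell'=\max\{0,-\kappa-2\}+\varepsilon,
\]
\[
0\le\varepsilon\le\max\left\{0,\left\lfloor\frac{d-|\kappa+2|}2\right\rfloor\right\}.
\]
Each of these values of $\varepsilon$ is attained by a matrix of the form (\ref{CK}) with the same $Q$ that is homotopic to $G$ among such matrices. In particular, $\varepsilon=0$ for all $G$ of total index $\kappa$ if and only if $|\kappa+2|\ge d-1$.}

\medskip
Here is an example with $\varepsilon=1$ that meets the hypotheses of the theorem in [\ref{ant1}]. On the real axis take $l_0=0$, $l_1=(z-i)(z-2i)$, $l_2=(z+i)(z+2i)$, $\alpha_1=0$ and $\alpha_2=i(t-i)^{-2}$. Then $h=1$, $f=(z^2+1)(z^2+4)$ and $\det G(\infty)=1$. Both eigenvalues $\pm\alpha_2\sqrt f$ have index $-1$, so (\ref{count}) predicts a unique solution for each $\Bg$.

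However, the homogeneous problem has the bounded solution
\[
\BPhi^+=(i,\,0)^T,\qquad \BPhi^-=\left(0,\ \frac{z-i}{z-2i}\right)^T.
\]
Moreover, dividing the second equation of (\ref{rhp}) by $l_2$ and integrating gives the necessary condition $\int_{-\infty}^\infty g_2(t)\,dt/l_2(t)=0$. It fails for $g_2=1/(t-i)$. The partial indices are $0$ and $-2$.

\section*{Conclusions}

A single Baker-Akhiezer function removes the essential singularity of the commutative factors at the price of $\rho$ unknown zeros. If one of its poles is allowed to run through a fiber of the Riemann surface, the resulting functions form a matrix that is nonsingular outside a prescribed set. The vector RHP then reduces to finite linear systems. This works for every polynomial matrix $Q$, whatever its order, the multiplicities of its eigenvalues and the position of the branch points.

For regular $Q$ without repeated factors in the characteristic polynomial we have found all possible partial indices. This class contains all the matrices of [\ref{ant1}], once a common factor of the $l_j$ is cancelled. The count of constants given there is correct for generic $G$, and the Corollary describes the exceptions.

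Two questions are not settled here. For the remaining matrices $Q$, Theorem 1 gives the partial indices of each $G$, but Theorem 2 only bounds their range. We have also not computed, for every $Q$, the dimension of the set of parameters $\mu$ with given partial indices. For a general spectral curve this dimension is known [\ref{nol}], [\ref{lar}].

\vspace{.2in}
{\centerline{\Large\bf References}}

\begin{enumerate}

\item\label{adu}
Adukov, V. M.: Wiener-Hopf factorization of meromorphic matrix functions. St. Petersburg Math. J. 4 51-69 (1993)

\item\label{ant1}
Antipov, Y. A.: The Baker-Akhiezer function and factorization of the Chebotarev-Khrapkov matrix. arXiv:1401.1253 (2014)

\item\label{ant2}
Antipov, Y. A. and Moiseev, N. G.: Exact solution of the plane problem for a composite plane with a cut across the boundary between two media. J. Appl. Math. Mech. 55 531-539 (1991)

\item\label{ant3}
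Antipov, Y. A. and Silvestrov, V. V.: Factorization on a Riemann surface in scattering theory. Quart. J. Mech. Appl. Math. 55 607-654 (2002)

\item\label{bea}
Beauville, A.: Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables. Acta Math. 164 211-235 (1990)

\item\label{bnr}
Beauville, A., Narasimhan, M. S. and Ramanan, S.: Spectral curves and the generalised theta divisor. J. Reine Angew. Math. 398 169-179 (1989)

\item\label{cam1}
C\^amara, M. C. and Malheiro, M. T.: Factorization in a torus and Riemann-Hilbert problems. arXiv:1010.5460 (2010)

\item\label{cam2}
C\^amara, M. C., dos Santos, A. F. and dos Santos, P. F.: Matrix Riemann-Hilbert problems and factorization on Riemann surfaces. J. Funct. Anal. 255 228-254 (2008)

\item\label{che}
Chebotarev, G. N.: On closed-form solution of a Riemann boundary value problem for $n$ pairs of functions. Uchen. Zap. Kazan. Univ. 116 31-58 (1956)

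\item\label{dan}
Daniele, V. G.: On the solution of vector Wiener-Hopf equations occurring in scattering problems. Radio Sci. 19 1173-1178 (1984)

\item\label{far}
Farkas, H. M. and Kra, I.: Riemann Surfaces. Springer, New York (1992)

\item\label{gra1}
Grauert, H. and Remmert, R.: Theory of Stein Spaces. Springer, Berlin (1979)

\item\label{gra2}
Grauert, H. and Remmert, R.: Coherent Analytic Sheaves. Springer, Berlin (1984)

\item\label{hau}
Hausel, T. and Hitchin, N.: Very stable Higgs bundles, equivariant multiplicity and mirror symmetry. Invent. Math. 228 893-989 (2022)

\item\label{khr}
Khrapkov, A. A.: Certain cases of the elastic equilibrium of an infinite wedge with a nonsymmetric notch at the vertex, subjected to concentrated forces. J. Appl. Math. Mech. 35 625-637 (1971)

\item\label{kis}
Kisil, A., Abrahams, D., Mishuris, G. and Rogosin, S.: The Wiener-Hopf technique, its generalisations and applications: constructive and approximate methods. arXiv:2107.06088 (2021)

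\item\label{kor}
Korotkin, D.: Solution of matrix Riemann-Hilbert problems with quasi-permutation monodromy matrices. Math. Ann. 329 335-364 (2004)

\item\label{kri}
Krichever, I. M.: Methods of algebraic geometry in the theory of non-linear equations. Russian Math. Surveys 32:6 185-213 (1977)

\item\label{lar}
Larson, H. and Vemulapalli, S.: Brill-Noether theory of smooth curves in the plane and on Hirzebruch surfaces. arXiv:2408.12678 (2024)

\item\label{moi1}
Moiseev, N. G.: Factorization of matrix functions of special form. Soviet Math. Dokl. 39 264-267 (1989)

\item\label{moi2}
Moiseev, N. G.: Partial indices of factorization of a special class of matrix functions. Dokl. Math. 48 640-644 (1994)

\item\label{nol}
Nollau, C.: Towards Brill-Noether theory for spectral curves. arXiv:2408.11404 (2024)

\item\label{ray1}
Rayan, S.: Co-Higgs bundles on $\mathbb P^1$. New York J. Math. 19 925-945 (2013)

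\item\label{ray2}
Rayan, S.: The Hitchin fibration for twisted Higgs bundles over the projective line. arXiv:2612.14024 (2026)

\item\label{rey}
Reyman, A. G. and Semenov-Tian-Shansky, M. A.: Reduction of Hamiltonian systems, affine Lie algebras and Lax equations II. Invent. Math. 63 423-432 (1981)

\item\label{vek}
Vekua, N. P.: Systems of Singular Integral Equations. Noordhoff, Groningen (1967)

\item\label{zve}
Zverovich, E. I.: Boundary value problems in the theory of analytic functions in H\"older classes on Riemann surfaces. Russian Math. Surveys 26:1 117-192 (1971)

\end{enumerate}

\end{document}
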